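# Quiver representations over finite local rings: sharp duality theorems and universality of the counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausel, Letellier and Rodriguez Villegas proved two identities for the number of absolutely indecomposable locally free representations of a quiver over a Frobenius algebra. We remove their hypothesis on roots of unity, show that each identity characterises Frobenius rings, and find a form of the preprojective identity valid over every finite local ring. We then show that, over any local Frobenius ring other than a field, these numbers encode the point counts of all schemes of finite type over $\mathbb Z$. In particular, Vernet's conjecture on Kac polynomials in higher depth is false in every depth $d\ge2$.

## 1. Introduction

Coefficient rings are commutative. Let $(R,\mathfrak m,k)$ be a finite local ring of length $\ell$, and put $q=|k|$ and $e=\dim_k\mathfrak m/\mathfrak m^2$. The ring $R$ is *Frobenius* if its socle $\Sigma=\operatorname{ann}\mathfrak m$ has length one. Equivalently, the module $R^\vee=\operatorname{Hom}_{\mathbb Z}(R,\mathbb Q/\mathbb Z)$ is isomorphic to $R$. We write $R[\epsilon]$ for the dual numbers over $R$, and $R^\sharp=R\oplus R^\vee$ for the trivial extension, in which $R^\vee$ has square zero. We write $R_n$ for the unramified extension of $R$ of degree $n$.

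Let $Q$ be a finite quiver with vertex set $I$; loops and multiple arrows are allowed. All representations have free $R$-modules of finite rank at the vertices. A representation of the preprojective algebra $\Pi_RQ$ is a pair $(M,Z)$ of representations of $Q$ and $Q^{\rm op}$ on the same modules, with $\sum_a(M_aZ_a-Z_aM_a)=0$.

A representation is *absolutely indecomposable* if its endomorphism ring modulo the radical is $k$. For $\alpha\in\mathbb N^I$, let $m_\alpha$ be the number of isomorphism classes of rank $\alpha$, and $a_\alpha$ the number of absolutely indecomposable ones.

### Previous results

* Kac [K] proved that $a_\alpha(\mathbb F_qQ)$ is a polynomial in $q$, independent of the orientation of $Q$.
* Hausel, Letellier and Rodriguez Villegas [HLR, Theorems 1.1 and 1.2] proved that, for a Frobenius $k$-algebra $R$, the number $m_\alpha(RQ)$ is independent of the orientation and $m_\alpha(\Pi_RQ)=m_\alpha(R[\epsilon]Q)$. They proved the same for $a_\alpha$ when $k$ contains a primitive $|\alpha|$-th root of unity. They gave one family of non-Frobenius algebras for which the second identity fails. They also proved that $a_\alpha(\mathbb F_q[t]/(t^d)\,Q)$ is a polynomial in $q$ for $\alpha=(1,\dots,1)$.
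* Vernet [V] proved that these polynomials have non-negative coefficients, and proved polynomiality for one-vertex quivers in ranks 2 and 3. In the introduction of [V] he conjectures that $a_\alpha(\mathbb F_q[t]/(t^d)\,Q)\in\mathbb Z_{\ge0}[q]$ for all $Q$, $\alpha$ and $d$.
* For the Jordan quiver, the identity $m_\alpha(SQ)=m_\alpha(\Pi_kQ)$ is known for all local rings $S$ of length two with residue field $k$, such as $\mathbb Z/p^2$ [JP, PSS].

### New results

**Theorem A.** *Let $R$ be any finite local ring.*

1. *For all $Q$ and $\alpha$ we have $a_\alpha(\Pi_RQ)=a_\alpha(R^\sharp Q)$.*
2. *The following are equivalent:*
   * *(a) $R$ is Frobenius;*
   * *(b) $a_\alpha(RQ)$ is independent of the orientation, for all $Q$ and $\alpha$;*
   * *(c) $a_\alpha(\Pi_RQ)=a_\alpha(R[\epsilon]Q)$ for all $Q$ and $\alpha$.*

   *If $R$ is not Frobenius, then (b) and (c) fail for a quiver with two vertices and two arrows, in rank $(1,2)$.*
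3. *If $R$ has length two, then $a_\alpha(RQ)=a_\alpha(\Pi_kQ)$ for all $Q$ and $\alpha$.*

*All these statements also hold with $m_\alpha$ in place of $a_\alpha$.*

The root of unity hypothesis can also be dropped over algebraically closed fields; see the end of Section 2. Our main result concerns the numbers that occur in these identities.

**Theorem B.** *Fix $\ell\ge2$, $e\ge1$ and a scheme $X$ of finite type over $\mathbb Z$. There are finitely many quivers $Q_j$, rank vectors $\alpha_j$ and polynomials $P_j,D\in\mathbb Z[z]$, with $D\ne0$, such that*
$$D(q)\,|X(\mathbb F_q)|=\sum_jP_j(q)\,a_{\alpha_j}(RQ_j)$$
*for every $q$ and every local Frobenius ring $R$ with invariants $\ell,e$ and residue field $\mathbb F_q$. The entries of the $\alpha_j$ are at most $3$ if $\ell\ge3$, and at most $9$ if $\ell=2$.*

By Theorem A(3), the case $\ell=2$ gives the same statement for the numbers $a_\alpha(\Pi_{\mathbb F_q}Q)$.

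Call a function on a set of prime powers *piecewise polynomial* if the set has a finite partition such that the function is polynomial on each part.

**Corollary C.**

1. *Let $R$ be a finite local Frobenius ring. The functions $q^n\mapsto a_\alpha(R_nQ)$ are piecewise polynomial for all $Q,\alpha$ if and only if $R$ is a field.*
2. *Let $d\ge2$. Each of $a_\alpha(\mathbb F_p[t]/(t^d)\,Q)$, $a_\alpha((\mathbb Z/p^d)Q)$ and $a_\alpha(\Pi_{\mathbb F_p}Q)$ fails, for some $Q$ and $\alpha$, to be a piecewise polynomial function of the prime $p$.*

Thus Vernet's conjecture fails in every depth $d\geq 2$ and in every characteristic. Section 7 gives an explicit counterexample for each $d\ge3$. Our quivers have many vertices and may have loops. We do not settle the polynomiality question of [PSS] for the Jordan quiver.

The form of Theorem B is modelled on the theorem of Belkale and Brosnan on graph hypersurfaces [BB]. To prove it, we vary the numbers of arrows so as to isolate tuples of matrices whose modules of intertwiners have prescribed lengths. We then show that such conditions can define incidence between points and hyperplanes.

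**Notation.** Put $G_\alpha=\prod_i\mathrm{GL}_{\alpha_i}(R)$. A bar denotes reduction modulo $\mathfrak m$. For square matrices $x,y$ over an Artinian local ring $R$, put
$$h(x,y)=h_R(x,y)=\operatorname{len}\{F: Fx=yF\}.$$
We often use the fact that the kernel and cokernel of an endomorphism of a module of finite length have the same length.

## 2. Proof of Theorem A

The first lemma is Kac's descent argument [K], written for finite local rings.

**Lemma 1.** *Let $\mathcal C_n$ be the category of representations of $R_nQ$, or of $\Pi_{R_n}Q$. The numbers $m_\beta(\mathcal C_n)$, for all $\beta$ and $n$, determine the numbers $a_\beta(\mathcal C_n)$ by formulas independent of the category.*

*Proof.* By Krull–Schmidt, the $m_\beta$ determine the numbers $i_\beta$ of indecomposables.

Let $M\in\mathcal C_1$ be indecomposable, with $\operatorname{End}M/\mathrm{rad}=\mathbb F_{q^r}$. Then $\operatorname{End}(M\otimes R_n)/\mathrm{rad}=\mathbb F_{q^r}\otimes_k\mathbb F_{q^n}$. So $M\otimes R_n$ is a sum of $\gcd(r,n)$ pairwise non-isomorphic, Galois conjugate indecomposables. They are absolutely indecomposable exactly when $r\mid n$.

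Every indecomposable $N\in\mathcal C_n$ is a summand of $(N|_R)\otimes R_n$, hence of some such $M\otimes R_n$. This $M$ is unique, because $N|_R$ is then a summand of $M^{\oplus n}$.

Let $i_{\gamma,r}$ count the indecomposables $M$ of rank $\gamma$ with a given $r$. We have shown that $i_{\gamma,r}=0$ unless $r\mid\gamma$, and that $a_\beta(\mathcal C_n)=\sum_{r\mid n}r\,i_{r\beta,r}$. Möbius inversion gives
$$i_\gamma(\mathcal C_1)=\sum_{r\mid\gamma}\frac1r\sum_{n\mid r}\mu(r/n)\,a_{\gamma/r}(\mathcal C_n).$$
The term $r=1$ is $a_\gamma(\mathcal C_1)$. Apply this formula over every $R_n$ and use induction on $|\gamma|$. ∎

Passing from $R$ to $R_n$ preserves the length and the Frobenius property, and the trace form gives $(R^\sharp)_n\cong(R_n)^\sharp$. It therefore suffices to prove the asserted equalities for $m_\alpha$.

**Parts (1) and (3).** Let $S\to R$ be a surjection of finite local rings whose kernel $J$ has square zero and is isomorphic to $R^\vee$. Fix a representation $M$ of $Q$ over $R$, given by matrices.

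The lifts of these matrices to $S$ form a torsor under the group of tuples $(Y_a)$ of matrices over $J$. An element $1+\xi$ of $\ker(G_\alpha(S)\to G_\alpha(R))$ acts as translation by $(\xi_jM_a-M_a\xi_i)_{a:i\to j}$. Let $E_M$ be the cokernel of this map of $\xi$. The quotient $\Lambda_M$ of the set of lifts is an $\operatorname{Aut}M$-equivariant torsor under $E_M$. The isomorphism classes over $S$ lying above $[M]$ correspond to $\Lambda_M/\operatorname{Aut}M$.

The pairing $(Y,Z)\mapsto\sum_a\operatorname{tr}(Y_aZ_a)(1)\in\mathbb Q/\mathbb Z$ is perfect and equivariant. It identifies the character group of $E_M$ with
$$E_M^\vee=\Big\{Z:\sum_a(M_aZ_a-Z_aM_a)=0\Big\}.$$
So the classes of $\Pi_RQ$-representations above $[M]$ correspond to $E_M^\vee/\operatorname{Aut}M$.

An automorphism of a finite abelian group has as many fixed points as its dual. By Burnside's lemma, $m_\alpha(SQ)=m_\alpha(\Pi_RQ)$ therefore holds provided that *every $g\in\operatorname{Aut}M$ has a fixed point on $\Lambda_M$*.

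For $S=R^\sharp$, the splitting supplies a fixed point. This proves (1).

For (3), take $S$ of length two and $R=k$. We lift the pair $(M,g)$ by the method of [JP, Lemma 6]. Through $g$, each $M_i$ is a direct sum of modules $k[T]/(f^n)$ with $f$ monic irreducible, and the arrows are $k[T]$-linear. Choose one monic lift $\tilde f\in S[T]$ of each $f$, and replace each summand by $S[T]/(\tilde f^n)$. A homomorphism $k[T]/(f^n)\to k[T]/(f^{n'})$ is multiplication by a multiple of $f^{\max(n'-n,0)}$, so it lifts. Homomorphisms between summands with different $f$ are zero. Hence $(M,g)$ lifts to $S$, which gives the fixed point.

**Part (2).** Burnside's lemma gives
$$m_\alpha(RQ)=\frac1{|G_\alpha|}\sum_{g\in G_\alpha}\ \prod_{a:i\to j}q^{h(g_i,g_j)}.\tag{1}$$

Suppose that $R$ is Frobenius. Then $R^\sharp\cong R[\epsilon]$, so (c) holds. If $\chi$ generates $R^\vee$, the maps $F\mapsto Fx-yF$ and $F'\mapsto xF'-F'y$ are adjoint under the perfect pairing $\chi(\operatorname{tr}FF')$. Thus $h(x,y)=h(y,x)$, and (b) follows from formula (1).

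Suppose that $R$ is not Frobenius. Let $K$ have two arrows $1\to2$, let $C$ be the oriented 2-cycle, and let $\alpha=(1,2)$. For $(u,g)\in R^\times\times\mathrm{GL}_2(R)$, put $\varphi=|\ker(g-u)|$ and $\psi=|\ker(g^{\mathsf T}-u)|$. Transposition shows that $\sum\varphi^2=\sum\psi^2$, so formula (1) gives
$$m_\alpha(RK)-m_\alpha(RC)=\frac1{2|G_\alpha|}\sum_{u,g}(\varphi-\psi)^2.$$
Choose $k$-linearly independent $s,s'\in\Sigma$, and take $u=1$ and $g-1=\begin{pmatrix}s&s'\\0&0\end{pmatrix}$. This matrix has an image of size $q^2$, while its transpose has an image of size $q$. So the difference is positive.

For $\beta<\alpha$ we have $m_\beta(RK)=m_\beta(RC)$, because $h$ is symmetric on $1\times1$ matrices. Indecomposables of the indivisible rank $\alpha$ are absolutely indecomposable, by the proof of Lemma 1. By Krull–Schmidt, $a_\alpha(RK)-a_\alpha(RC)$ is therefore the same positive number. So (b) fails.

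The ring $R[\epsilon]$ has socle $\epsilon\Sigma$, so it is not Frobenius either, and its counts for $K$ and $C$ differ. Since $\Pi_RK\cong\Pi_RC$, statement (c) fails for $K$ or for $C$. This proves Theorem A. ∎

**Algebraically closed fields.** For a local Frobenius algebra over an algebraically closed field, [HLR] defines $a_\alpha$ using the constructible set
$$\mathcal I=\{(M,g):M\text{ indecomposable},\ g\in\operatorname{Aut}M\}.$$
It is the pair consisting of the number of top-dimensional components of $\mathcal I$ and the integer $\dim\mathcal I-\dim G_\alpha$.

The specialisation argument of [HLR, §5.2] now applies without roots of unity. Spread the algebra, its maximal ideal and a Frobenius form over a finitely generated subring. The pair is constant on the geometric fibres over a dense open set. At a closed point we have $|\mathcal I(F)|=|G_\alpha(F)|\,a_\alpha$ over each finite extension $F$ of the residue field, and the Lang–Weil estimates recover the pair from these counts. So (b) and (c) hold even when the characteristic divides $|\alpha|$.

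## 3. Prescribing the lengths of modules of intertwiners

Fix a finite set $I$, a vertex $o\in I$, and $\alpha\in\mathbb N^I$ with $\alpha_o=1$.

For a partition $\lambda$, the number of subspaces stable under a nilpotent matrix of Jordan type $\lambda$ over $\mathbb F_q$ is $\sigma_\lambda(q)$. By Birkhoff's formula [B],
$$\sigma_\lambda(z)=\sum_{\mu\subseteq\lambda}\ \prod_{j\ge1}z^{\mu'_{j+1}(\lambda'_j-\mu'_j)}\binom{\lambda'_j-\mu'_{j+1}}{\mu'_j-\mu'_{j+1}}_z,\tag{2}$$
where primes denote conjugate partitions. These polynomials are needed only for $\ell=2$.

A *coloured tuple* is a sequence $x=(x^0,\dots,x^\kappa)$, with $\kappa\ge0$, of nilpotent elements $x^c\in\prod_i\mathrm{Mat}_{\beta_i^c}(R)$, where
$$\beta^c\ne0,\qquad \beta^0+\dots+\beta^\kappa=\alpha,\qquad\beta^0_o=1.$$
We call the indices $c$ colours. Let $\lambda_i^c$ be the Jordan type of $\bar x_i^c$, and put
$$\operatorname{wt}(x)=\frac{(-1)^\kappa}{\prod_c|G_{\beta^c}|},\qquad h_{ij}(x)=\sum_ch(x_i^c,x_j^c),\qquad\sigma_i^x(z)=\prod_c\sigma_{\lambda_i^c}(z).$$

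Let $Q$ have $n_{ij}$ arrows from $i$ to $j$, and choose integers $n_i\ge0$. A *decorated representation* is a representation $M$ of $Q$ together with an ordered list of $n_i$ subspaces of $M_i/\mathfrak mM_i$, of arbitrary dimensions, for each $i$. Morphisms must respect the subspaces. This is a Krull–Schmidt category.

If $U$ is indecomposable of rank one at $o$, then $\operatorname{End}U$ maps onto $k$, so $U$ is absolutely indecomposable. Let $a(n)$ be the number of classes of indecomposable decorated representations of rank $\alpha$. If all $n_i=0$, then $a(n)=a_\alpha(RQ)$.

**Lemma 2.** *Summing over all coloured tuples,*
$$a(n)=(q-1)\sum_x\operatorname{wt}(x)\prod_{i,j}q^{n_{ij}h_{ij}(x)}\prod_i\sigma_i^x(q)^{n_i}.\tag{3}$$

*Proof.* We count objects with a nilpotent endomorphism, as in [H, S]. Let $\nu(M)$ be the number of nilpotent endomorphisms of $M$ divided by $|\operatorname{Aut}M|$. It depends only on $\operatorname{End}M/\mathrm{rad}$. Counting pairs in two ways gives
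$$N_\beta:=\sum_{[M]\text{ of rank }\beta}\nu(M)=\frac1{|G_\beta|}\sum_{(x_i)\text{ nilpotent}}\ \prod_{i,j}q^{n_{ij}h(x_i,x_j)}\prod_i\sigma_{\lambda(\bar x_i)}(q)^{n_i},$$
where $\lambda(\bar x_i)$ is the Jordan type.

An object of rank one at $o$ is, uniquely up to isomorphism, a sum $U\oplus M'$ with $U$ indecomposable of rank one at $o$ and $M'_o=0$. Moreover $\nu(U\oplus M')=\nu(M')/(q-1)$. Hence $a(n)/(q-1)$ is the coefficient of $y^\alpha$ in
$$\Big(\sum_{\beta_o=1}N_\beta y^\beta\Big)\Big(1+\sum_{\beta_o=0,\ \beta\ne0}N_\beta y^\beta\Big)^{-1}.$$
Expanding the geometric series gives (3). ∎

**Lemma 3.** *Let $R=k[\epsilon]$. Form $\tilde Q$ by adding to $Q$, for each $i$, $n_i$ new vertices $v$, each with a single arrow $v\to i$. Extend $\alpha$ by $\tilde\alpha_v=\alpha_i$. Then $a(n)=a_{\tilde\alpha}(R\tilde Q)$.*

*Proof.* In an indecomposable representation of rank $\tilde\alpha$, each new arrow $f_v$ satisfies $\ker f_v\subseteq\epsilon M_v$. Otherwise a summand supported at $v$ would split off. This condition says that $f_v$ is a projective cover of its image.

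For a submodule $S\subseteq M_i$ we have $\dim S/\epsilon S=\dim(S\cap\epsilon M_i)$. So the projective cover of $S$ has rank $\alpha_i$ exactly when $S\supseteq\epsilon M_i$.

Consequently $f_v\mapsto\operatorname{im}f_v/\epsilon M_i$ defines an essentially surjective functor from representations of rank $\tilde\alpha$ with all $\ker f_v\subseteq\epsilon M_v$ to decorated representations of rank $\alpha$. It is full because $M_v$ is projective. Every morphism that it kills is divisible by $\epsilon$, so its kernel has square zero. It therefore induces a bijection on isomorphism classes and preserves $\operatorname{End}/\mathrm{rad}$. ∎

Call a function $\phi$ on a class of finite local rings *attainable* if
$$D(q)\phi(R)=\sum_jP_j(q)\,a_{\alpha_j}(RQ_j)$$
for finitely many $Q_j$, $\alpha_j$ and $P_j,D\in\mathbb Z[z]$, with $D\ne0$, all independent of $R$.

**Proposition 4.** *Fix $\ell$, $\alpha$ and any condition on the integers $h_{ij}(x)$. On rings of length $\ell$, the total weight of the coloured tuples satisfying the condition is attainable, using only the rank vector $\alpha$.*

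*On the rings $\mathbb F_q[\epsilon]$, the condition may also involve the polynomials $\sigma_i^x$. The rank vectors used then have the same set of entries as $\alpha$.*

*Proof.* Since $0\le h_{ij}(x)\le\ell\alpha_i\alpha_j$, the vector $\theta(x)=(z^{h_{ij}(x)})_{i,j}$ lies in a finite set independent of $R$. By Lagrange interpolation over $\mathbb Q(z)$, the indicator function of any subset of this set is a polynomial in the coordinates. After clearing denominators,
$$D(z)\cdot\mathbf 1[x\text{ satisfies the condition}]=\sum_nP_n(z)\,\theta(x)^n.$$
Put $z=q$, multiply by $(q-1)\operatorname{wt}(x)$, sum over $x$, and apply (3).

For the second statement, append to $\theta$ the coordinates $\sigma_i^x(z)$, which also range over a fixed finite set, and use Lemma 3. ∎

## 4. Incidence geometry in length at least three

A square matrix $x$ over a local ring is *cyclic* if $\bar x$ has a cyclic vector. By Nakayama's lemma, $x$ is then similar to the companion matrix of its characteristic polynomial. If $x$ and $y$ are cyclic with characteristic polynomials $f$ and $g$, their intertwiners form the kernel of multiplication by $f$ on $R[T]/(g)$. Hence
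$$h(x,y)=\operatorname{len}R[T]/(f,g).\tag{4}$$

For an Artinian local ring $R$, let $R'$ be the localisation of $R[s]$ at $\mathfrak mR[s]$. It is an Artinian local ring with residue field $k(s)$. The extension $R\to R'$ is flat, and preserves lengths and the Frobenius property.

**Lemma 5.** *Let $R$ be Artinian local of length $\ell$, and let $x\in\mathrm{Mat}_n(R)$ with $n\le3$. Then $h(x,x)=n\ell$ if and only if $x$ is cyclic.*

*Proof.* The cyclic case follows from (4). We show that otherwise $h(x,x)>n\ell$.

Let $n=2$. After subtracting a scalar, $x=\begin{pmatrix}a&b\\c&0\end{pmatrix}$ with $a,b,c\in\mathfrak m$. The matrix $\begin{pmatrix}u&v\\w&0\end{pmatrix}$ commutes with $x$ exactly when $(a,b,c)\wedge(u,v,w)=0$. Writing $H^i$ for Koszul cohomology, we obtain
$$h(x,x)=2\ell-\operatorname{len}H^0(a,b,c)+\operatorname{len}H^1(a,b,c).$$
There is an exact sequence
$$0\to\operatorname{coker}\big(c\mid H^0(a,b)\big)\to H^1(a,b,c)\to\ker\big(c\mid H^1(a,b)\big)\to0.$$
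Its first term has the same length as $\ker(c\mid H^0(a,b))=H^0(a,b,c)$. The Koszul complex of $(a,b)$ has Euler characteristic zero, and $H^2(a,b)=R/(a,b)\ne0$. So $H^1(a,b)\ne0$. Since $c$ is nilpotent, the last term of the sequence is non-zero. Thus $h(x,x)>2\ell$.

Let $n=3$. By the rational canonical form, $\bar x$ has an eigenvalue $\lambda\in k$ with two independent eigenvectors. We may take them to be the first two basis vectors. Put $x'=x+sE_{33}$. Over $R'$, Hensel's lemma splits $x'$ into a $2\times2$ block with scalar reduction $\lambda$ and a $1\times1$ block. The case $n=2$ gives $h_{R'}(x',x')>3\ell$.

For every finitely generated $R[s]$-module $N$,
$$\operatorname{len}N/sN-\operatorname{len}\ker(s\mid N)=\operatorname{len}_{R'}(N\otimes_{R[s]}R').$$
Indeed, both sides are additive in exact sequences, and both equal the rank on $k[s]$-modules. Take $N$ to be the cokernel of $\operatorname{ad}x'$ on $\mathrm{Mat}_3(R[s])$. This gives $h_R(x,x)\ge h_{R'}(x',x')>3\ell$. ∎

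A *point* will mean a pair $(\xi,\eta)\in k^e\times k$, and a *hyperplane* a pair $(a,b)\in(k^e)^*\times k$. They are *incident* if $\eta=a(\xi)+b$.

Given finite sets $P$ and $L$, a *configuration* is a family of points indexed by $P$ and of hyperplanes indexed by $L$. For $\Gamma\subseteq P\times L$, let $Y^e_\Gamma(q)$ be the number of configurations in which all pairs in $\Gamma$ are incident.

Put $I=\{0,1,*\}\sqcup P\sqcup L$, and define a rank vector $r$ by
$$r_0=r_1=1,\qquad r_*=r_p=2\ \ (p\in P),\qquad r_j=3\ \ (j\in L).$$
Let $(\mathrm H_\ell)$ be the following conditions on a matrix of integers $(h_{ij})$:

* (i) $h_{ii}=r_i\ell$ for all $i\in I$;
* (ii) $h_{01}=\ell-2$, $\ h_{0*}=\ell$ and $h_{1*}=\ell-1$;
* (iii) $h_{0p}\ge\ell-1$ and $h_{*p}\ge2\ell-2$ for $p\in P$;
* (iv) $h_{0j}=h_{1j}=\ell$ and $h_{*j}\ge2\ell-1$ for $j\in L$.

**Proposition 6.** *Let $R$ be an Artinian local ring with simple socle and length $\ell\ge3$. Consider the tuples $(x_i)\in\prod_i\mathrm{Mat}_{r_i}(R)$ for which $h_{ij}=h(x_i,x_j)$ satisfies $(\mathrm H_\ell)$.*

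* *(a) In such a tuple, every $x_i-x_0\cdot\mathrm{Id}$ is nilpotent.*
* *(b) If $R$ is finite, there is a map from the nilpotent tuples of this kind to configurations, such that $h_{pj}=2\ell$ exactly when $p$ and $j$ are incident. All its fibres have size $c(q)$, where $c$ is a polynomial depending only on $\ell,e,|P|,|L|$, and $c(q)>0$.*

*Proof.* We use two standard facts: every non-zero ideal contains $\Sigma$, and $\operatorname{len}\operatorname{ann}J=\ell-\operatorname{len}J$ for every ideal $J$.

Put $\Sigma_2=\operatorname{ann}\mathfrak m^2=\{u:\mathfrak mu\subseteq\Sigma\}$. It has length $e+1$. It lies in $\mathfrak m$, since $\mathfrak m^2=0$ would force $\ell\le2$. We have
$$\operatorname{len}(uR)\le1\iff u\in\Sigma,\qquad\operatorname{len}(uR)\le2\iff u\in\Sigma_2.$$
Multiplication $\mathfrak m/\mathfrak m^2\times\Sigma_2/\Sigma\to\Sigma$ is a perfect pairing. We identify it with $(k^e)^*\times k^e\to k$.

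Subtracting a common scalar, we may assume $x_0=0$. By Lemma 5, condition (i) says that all $x_i$ are cyclic. Let $f_i$ be their characteristic polynomials. We translate the other conditions using (4).

*Condition (ii).* Write $f_1=T-u$. The first equality says that $u\in\Sigma_2\setminus\Sigma$. The second says that $f_*=T^2+vT$ for some $v$. The third says that $f_*(u)=u(u+v)$ generates $\Sigma$, that is, $u+v\in\mathfrak m\setminus\operatorname{ann}u$. In particular $v\in\mathfrak m$.

*Condition (iii).* Write $f_p=f_*+\xi T+\gamma$. The first inequality says that $\gamma\in\Sigma$. The second says that the ideal $J$ generated by $\xi T+\gamma$ in $R[T]/(f_*)$ has length at most two.

As an $R$-module, $J$ is generated by $\xi T+\gamma$ and $(\gamma-\xi v)T$. Projecting to the coefficient of $T$ shows that $\operatorname{len}J\le2$ forces $\xi\in\Sigma_2$. Conversely, if $\xi\in\Sigma_2$, then $J\subseteq R(\xi T+\gamma)+\Sigma T$. This module has length at most two, because $\mathfrak m(\xi T+\gamma)\subseteq\Sigma T$. So (iii) is equivalent to
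$$f_p=f_*+\xi T+\gamma,\qquad\xi\in\Sigma_2,\quad\gamma\in\Sigma.$$

*Condition (iv).* The equality $h_{0j}=\ell$ says that $f_j(0)=0$, so $f_j=(T+w)f_*+bT$ for unique $w,b\in R$. Then $h_{*j}=2\ell-\operatorname{len}(bR)$, so the inequality says that $b\in\Sigma$. Now $f_j(u)=(u+w)f_*(u)$, which vanishes exactly when $w\in\mathfrak m$. So (iv) is equivalent to
$$f_j=(T+w)f_*+bT,\qquad w\in\mathfrak m,\quad b\in\Sigma.$$

Every $f_i$ reduces to a power of $T$. This proves (a).

Modulo $f_p$ we have $f_*\equiv-\xi T-\gamma$ and $T^2\equiv-(v+\xi)T-\gamma$. Since $\gamma\mathfrak m=0$,
$$f_j\equiv-(T+w)(\xi T+\gamma)+bT\equiv\big((v-w)\xi+b-(\gamma-\xi^2)\big)\,T\pmod{f_p}.\tag{5}$$
Note that $\xi^2\in\Sigma$. Assign to $p$ the point $(\xi\bmod\Sigma,\ \gamma-\xi^2)$, and to $j$ the hyperplane $((v-w)\bmod\mathfrak m^2,\ b)$. By (4), $h_{pj}=2\ell$ means that $f_p$ divides $f_j$. By (5), this means that the point and the hyperplane are incident.

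It remains to count a fibre. There are $q^{\ell-1}$ choices for the nilpotent scalar $x_0$, and $(q^{e+1}-q)(q^{\ell-1}-q^{\ell-2})$ choices for $(u,v)$. Each point comes from $q$ polynomials $f_p$, and each hyperplane from $q^{\ell-1-e}$ polynomials $f_j$. The centraliser of a cyclic matrix with polynomial $f_i$ is $(R[T]/(f_i))^\times$, which has order $q^{r_i\ell-1}(q-1)$. Hence
$$c(q)=q^{\ell-1+|P|+(\ell-1-e)|L|}\,(q^{e+1}-q)(q^{\ell-1}-q^{\ell-2})\prod_i\frac{|\mathrm{GL}_{r_i}(R)|}{q^{r_i\ell-1}(q-1)},$$
where $|\mathrm{GL}_n(R)|=q^{(\ell-1)n^2}|\mathrm{GL}_n(\mathbb F_q)|$. ∎

**Corollary 7.** *On local Frobenius rings with given $\ell\ge3$ and $e$, the function $Y^e_\Gamma(q)$ is attainable using the rank vector $r$.*

*Proof.* Take $\alpha=r$ and $o=0$. Let $x$ be a coloured tuple satisfying $(\mathrm H_\ell)$. Over $R'$, form the matrices $x_i'=\bigoplus_c(s^c\,\mathrm{Id}+x_i^c)$. Blocks of different colours have different eigenvalues in $k(s)$, so they have no non-zero intertwiners. Hence $h(x_i',x_j')=h_{ij}(x)$. Proposition 6(a), applied over $R'$, shows that there is only one colour.

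By Proposition 6(b), the coloured tuples satisfying $(\mathrm H_\ell)$ and $h_{pj}=2\ell$ for all $(p,j)\in\Gamma$ have total weight $c(q)Y^e_\Gamma(q)/|G_r|$. Now apply Proposition 4. ∎

## 5. Length two

Let $R=k[\epsilon]$ and $A=k[t]/(t^3)$. We reproduce over $R$ the construction of Section 4 for the ring $A$. The next lemma is a form of the description of matrices over rings of length two by extension classes; compare [JP, PSS].

Let $J$ denote multiplication by $t$ on any $A^n=k^{3n}$. For a $k$-linear map $Y:A^n\to A^{n'}$, put
$$\tau(Y)=J^2Y+JYJ+YJ^2.$$

**Lemma 8.** *The map $\tau$ is a linear surjection onto $\operatorname{Hom}_A(A^n,A^{n'})$. For $Y\in\operatorname{End}_k(A^n)$ and $Y'\in\operatorname{End}_k(A^{n'})$,*
$$h_R(J+\epsilon Y,\ J+\epsilon Y')=3nn'+h_A(\tau Y,\tau Y').$$

*Proof.* Since $J^3=0$, the map $\tau(Y)$ commutes with $J$, and $\tau(JF-FJ)=0$ for all $F$.

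It suffices to check surjectivity when $n=n'=1$. If $Y(1)=Y(t)=0$ and $Y(t^2)=a$, then $\tau(Y)$ is multiplication by $a$. Comparing dimensions now gives $\ker\tau=\{JF-FJ\}$.

The map $F_0+\epsilon F_1$ is an intertwiner exactly when $F_0$ is $A$-linear and
$$F_0Y-Y'F_0=JF_1-F_1J.$$
This equation has a solution $F_1$ exactly when $F_0\tau(Y)=\tau(Y')F_0$. The solutions then form an affine space of dimension $3nn'$. ∎

**Lemma 9.** *We have $\sigma_\lambda(0)=|\lambda|+1$ and $\sigma_\lambda(1)=\prod_j(\lambda_j+1)$. If $n\le3$ and $|\lambda|=3n$, then $\sigma_\lambda(1)=4^n$ exactly when $\lambda=(3,\dots,3)$.*

*Proof.* At $z=0$, a term of (2) equals $1$ if $\mu'_{j+1}>0$ implies $\mu'_j=\lambda'_j$ for all $j$, and equals $0$ otherwise. There is one such $\mu$ of each size from $0$ to $|\lambda|$.

At $z=1$, formula (2) counts the chains of sets $S_1\supseteq S_2\supseteq\cdots$ with $S_j\subseteq\{1,\dots,\lambda'_j\}$. There are $\prod_j(\lambda_j+1)$ such chains.

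If this product is $4^n$ and $|\lambda|=3n\le9$, then every part is $1$, $3$ or $7$. The multiplicities $a,b,c$ of these parts satisfy $a+3b+7c=3n$ and $a+2b+3c=2n$. Hence $a=5c$, so $12c\le9$ and $a=c=0$. ∎

**Proposition 10.** *On local rings of length two, $Y^1_\Gamma(q)$ is attainable using ranks at most $9$.*

*Proof.* By Theorem A(3), it suffices to treat $R=k[\epsilon]$. Take $I$ and $r$ from Section 4. On the vertex set $I\sqcup\{o\}$, put $\alpha_o=1$ and $\alpha_i=3r_i$. Impose the following conditions on a coloured tuple $x$:

1. for all $i\in I$: $\ \sigma_i^x(0)=\alpha_i+1$, $\ h_{oi}(x)>0$ and $\sigma_i^x(1)=4^{r_i}$;
2. the integers $h'_{ij}=h_{ij}(x)-3r_ir_j$, for $i,j\in I$, satisfy $(\mathrm H_3)$, and $h'_{pj}=6$ for $(p,j)\in\Gamma$.

By Lemma 9, $\sigma_i^x(0)=\prod_c(\beta_i^c+1)$. This equals $\alpha_i+1$ exactly when a single colour occurs at $i$. Then $h_{oi}>0$ holds exactly when that colour is $0$. So condition 1 says precisely that $\kappa=0$ and that each $\bar x_i$ is similar to $J$.

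There are $|\mathrm{GL}_{3r_i}(k)|/|\mathrm{GL}_{r_i}(A)|$ choices for $\bar x_i$. For each choice, fix a basis in which $x_i=J+\epsilon Y_i$. Every matrix $B_i\in\mathrm{Mat}_{r_i}(A)$ equals $\tau(Y_i)$ for exactly $q^{6r_i^2}$ maps $Y_i$, and Lemma 8 gives $h'_{ij}=h_A(B_i,B_j)$.

By Proposition 6, the tuples $(B_i)$ satisfying condition 2 are the translates of the nilpotent ones by elements of $k$. There are $q\,c(q)Y^1_\Gamma(q)$ of them. There are also $q$ choices for $x_o$. The total weight is therefore
$$\frac{q^2c(q)\,Y^1_\Gamma(q)}{|G_\alpha|}\prod_{i\in I}\frac{q^{6r_i^2}\,|\mathrm{GL}_{3r_i}(k)|}{|\mathrm{GL}_{r_i}(A)|}.$$
This is $Y^1_\Gamma(q)$ times a non-zero rational function of $q$. Now apply Proposition 4. ∎

## 6. Proofs of Theorem B and Corollary C

Let $\mathcal S_e$ be the set of functions $\phi$ on prime powers such that, for some non-zero $D\in\mathbb Z[z]$, the function $D(q)\phi(q)$ is a $\mathbb Z[q]$-linear combination of functions $Y^e_\Gamma$. Theorem B follows from Corollary 7, Proposition 10 and the next lemma. The lemma is a version of von Staudt's construction, which also underlies Mnëv's universality theorem and [BB].

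**Lemma 11.** *For every $e\ge1$ and every scheme $X$ of finite type over $\mathbb Z$, the function $|X(\mathbb F_q)|$ lies in $\mathcal S_e$.*

*Proof.* **Step 1: further conditions.** A count of configurations still lies in $\mathcal S_e$ if, besides incidences, we impose any of the following: equalities of points or of hyperplanes, equalities $\xi_p=\xi_{p'}$, equalities $a_j=a_{j'}$, and negations of such conditions.

Indeed, negations are removed by inclusion–exclusion. Equalities of points or of hyperplanes are removed by identifying indices. If $N$ is the number of hyperplanes through the points $p$ and $p'$, then
$$q^{e-1}\,\mathbf 1[\xi_p=\xi_{p'}]=q^{e-1}-N+q^e\,\mathbf 1[p=p'],$$
and multiplying by $N$ amounts to adding a hyperplane incident to both points. The dual identity treats $a_j=a_{j'}$.

**Step 2: reduction to the plane.** We show that $Y^1_\Gamma\in\mathcal S_e$. This is clear if $P$ is empty. Otherwise, let $Y^{e,\rho}_\Gamma$ count those configurations in which the $\xi_p$ span an affine subspace of dimension $\rho$.

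For each $p$, add a point $p'$ with $\xi_{p'}=\xi_p$, and add two hyperplanes through all the $p'$. Each configuration has $q^{e+1}q^{e-\rho}$ such extensions. Repeating this $n$ times shows that
$$\sum_\rho q^{n(2e+1-\rho)}\,Y^{e,\rho}_\Gamma\in\mathcal S_e\qquad(n\ge0).$$
By the Vandermonde determinant, each $Y^{e,\rho}_\Gamma$ lies in $\mathcal S_e$.

Restricting the affine functions $a_j(\cdot)+b_j$ to the span of the $\xi_p$ gives
$$Y^{e,0}_\Gamma=q^{(e-1)(|L|+1)}\,Y^{1,0}_\Gamma,\qquad Y^{e,1}_\Gamma=q^{(e-1)(|L|+1)}\,\frac{q^e-1}{q-1}\,Y^{1,1}_\Gamma.$$
So $Y^1_\Gamma=Y^{1,0}_\Gamma+Y^{1,1}_\Gamma$ lies in $\mathcal S_e$. We may now assume that $e=1$, so that hyperplanes are the non-vertical lines in $k^2$.

**Step 3: equations.** The maps
$$(\xi,\eta)\mapsto(c_1\xi+c_2,\ c_3\eta+c_4\xi+c_5),\qquad c_1c_3\ne0,$$
form a group of order $q^3(q-1)^2$ that preserves all conditions of Step 1. It acts simply transitively on the triples of points $(p_0,p_1,p_2)$ with $\xi_{p_1}\ne\xi_{p_0}=\xi_{p_2}$ and $p_2\ne p_0$. At the cost of the factor $q^3(q-1)^2$, we may therefore fix three points to be $(0,0)$, $(1,0)$ and $(0,1)$.

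The first two points determine a horizontal line. Two points have equal second coordinates exactly when a parallel to this line passes through both, and that parallel is unique. We can thus specify the point $(1,1)$ and the diagonal $\eta=\xi$.

Represent a variable $w$ by the point $(w,w)$ of the diagonal; the constants $0$ and $1$ are available. For any two variables we can specify the point $(w,w')$. The equation $w_4=w_1w_2+w_3$ is then expressed as follows. Take the line through $(0,0)$ and $(1,w_1)$, take its parallel through $(0,w_3)$, and require that this parallel contain $(w_2,w_4)$. All auxiliary points and lines are uniquely determined.

After introducing variables for intermediate results, every finite system of integer polynomial equations becomes a system of equations of this form with the same number of solutions. This proves the lemma for affine $X$. A general $X$ is a finite disjoint union of locally closed affine subschemes. ∎

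*Proof of Corollary C.* For fields, polynomiality is Kac's theorem.

In each of the other cases, suppose that all the counts are piecewise polynomial on the relevant set of prime powers. Apply Theorem B to an elliptic curve $E$, using Theorem A(3) in the preprojective case. Then $t_q=q+1-|E(\mathbb F_q)|$ is piecewise a rational function of $q$. By Hasse's bound $|t_q|\le2\sqrt q$, a rational function that occurs on an infinite piece has degree at most zero. So $t_q$ is bounded.

For (1), take $E$ over the prime field of $k$. Boundedness contradicts the identity $t_{q^{2n}}=t_{q^n}^2-2q^n$.

For (2), take $E:y^2=x^3-x$ over $\mathbb Z[1/2]$. For $p\equiv1\pmod4$ it is classical that $p-(t_p/2)^2$ is a square. If $t_p$ were bounded, there would be only $O(\sqrt N)$ such primes below $N$. This contradicts the prime number theorem for arithmetic progressions. ∎

## 7. An explicit counterexample

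Fix $d\ge3$. Take $I$ and $r$ from Section 4 with $|P|=|L|=7$. There are $17$ vertices: two of rank one, eight of rank two and seven of rank three. Choose a bijection $\iota:I\times I\to\{1,\dots,289\}$, and let $Q$ have
$$n_{ij}=(100d)^{\iota(i,j)}$$
arrows from $i$ to $j$.

**Proposition 12.** *The function $q\mapsto a_r(\mathbb F_q[t]/(t^d)\,Q)$ is not a polynomial.*

*Proof.* Group the terms of (3) according to the matrix $h=(h_{ij}(x))$:
$$\frac{|G_r|}{q-1}\,a_r=\sum_hc_h(q)\,q^{n\cdot h},\qquad c_h(q)=|G_r|\sum_{h(x)=h}\operatorname{wt}(x).$$
Each $c_h(q)$ is an integer, because $\prod_cG_{\beta^c}$ is a subgroup of $G_r$. There are at most $|G_\beta|$ nilpotent tuples of rank $\beta$, and $\sum_i r_i^2=97$. Hence $c_h(q)=O(q^{97d})$. Since $0\le h_{ij}\le9d$, the exponents $n\cdot h$ are pairwise distinct multiples of $100d$.

Suppose that $a_r$ is a polynomial. Then the left side is $F(q)$ for some $F\in\mathbb Q[z]$. For the $h$ with the largest exponent, $c_h(q)$ differs by $o(1)$ from the polynomial part of $F(z)/z^{n\cdot h}$, evaluated at $q$. Both numbers have bounded denominators, so they are equal for large $q$. Subtracting this term and repeating, we see that every $c_h(q)$ is given by a polynomial for large $q$.

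Let $\Gamma\subset P\times L$ be the incidence relation of the Fano plane. Sum $c_h$ over the $h$ that satisfy $(\mathrm H_d)$ and have $h_{pj}=2d$ exactly for $(p,j)\in\Gamma$. By Proposition 6 and the proof of Corollary 7, this sum is $c(q)$ times the number of configurations whose incidence relation is exactly $\Gamma$.

For odd $q$ this number is zero, since the Fano plane embeds in $\mathbb P^2(\mathbb F_q)$ only in characteristic two.

For $q=2^n\ge8$ it is positive. The seven lines of $\mathbb P^2(\mathbb F_2)$ cover only $7q-7$ points of $\mathbb P^2(\mathbb F_q)$. Take a point outside them as the vertical direction. Take a line through it that misses the seven points of $\mathbb P^2(\mathbb F_2)$ as the line at infinity. This gives a configuration of the required kind.

No polynomial vanishes at all large odd prime powers and is positive at all large powers of two. ∎
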